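\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\UU}{\mathbf U}
\newcommand{\Ud}{\dot{\mathbf U}}
\newcommand{\Uh}{\widehat{\mathbf U}}
\newcommand{\Sch}{\mathbf S}
\newcommand{\T}{\mathbf T}
\newcommand{\HH}{\mathbf H}
\newcommand{\B}{\mathbf B}
\newcommand{\ff}{\mathbf f}
\newcommand{\fg}{\mathbf g}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pr}{\operatorname{pr}}
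\newcommand{\bil}[2]{\langle #1,#2\rangle}
\newcommand{\sqbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}
\title[Inverse limits in Kac--Moody type]
{Quantized Kac--Moody algebras inside inverse limits of $q$-Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doty embedded a quantized enveloping algebra $\UU$ of finite type, and
its modified form $\Ud$, in an inverse limit of generalized $q$-Schur
algebras. We extend this to every symmetrizable Kac--Moody type. The
embedding of $\Ud$ survives specialization to every commutative ring.
We determine exactly when the embedding of $\UU$ does, which answers a
question of Doty. Over $\Q(v)$ the algebras of the inverse system can be
taken locally finite dimensional.
\end{abstract}
\maketitle

\parskip=4pt
\allowdisplaybreaks

\section*{Introduction}\noindent
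Doty \cite{Doty}, generalizing the type $A$ construction of \cite{BLM},
realized a quantized enveloping algebra $\UU$ of finite type and its
modified form $\Ud$ inside the inverse limit $\Uh$ of the generalized
$q$-Schur algebras. He showed that ${}_R\Ud$ still embeds in ${}_R\Uh$
when $v$ is specialized to a unit $\xi$ of a commutative ring $R$, and
asked whether ${}_R\UU$ does.

We remove the hypothesis of finite type. The defining relations of the
$q$-Schur algebras are kept, and finite saturated sets of weights are
replaced by saturated sets on which the invariant quadratic form is
bounded above. In finite type this changes nothing. Our main result
(Theorem~\ref{thm:main}) is that ${}_R\Ud$ embeds in ${}_R\Uh$ for every
symmetrizable type and every $(R,\xi)$. The difficulty is that $1_\lambda$
kills all integrable highest and lowest weight modules when neither
$\lambda$ nor $-\lambda$ lies in the Tits cone, while tensor products of
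such modules have, in general, weights of unbounded norm. Outside finite
type no system of finite dimensional quotients can separate the elements
of $\Ud$. Over $\Q(v)$ we prove the natural substitute: quotients $\T$
with all $1_\lambda\T1_\mu$ finite dimensional suffice
(Theorem~\ref{thm:locfin}).

Theorem~\ref{thm:criterion} answers Doty's question in all types. The
algebra ${}_R\UU$ embeds if and only if $\xi^\ell-1$ is a
non-zero-divisor for every $\ell\ge1$, with one exception: when the
simple coroots span the coweight lattice $Y$, no condition is imposed at
those $\ell$ which are divisible by every $(i,i)$.

The closest results beyond finite type that we know of are affine. They
are the cell filtration of $\Ud$ at level zero due to Beck and Nakajima
\cite{BN}, whose quotients were studied as $q$-Schur algebras in
\cite{McG}, and the affine version of \cite{BLM} in \cite{DF}. We know of
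no analogue in indefinite type. The vertex operators of \S3 adapt those of
\cite{FJ,Jing}, which require a symmetric Cartan matrix and quantize the
constructions of \cite{Fr,Bor}; what we add is the general symmetrizable
case and faithfulness. In \S4 we use the thickening method of Fang and He
\cite{FH1,FH2} (see also \cite{Li}), and reprove the part we need because
those papers treat symmetric type. The estimate we draw from it is
modelled on Lusztig's $a$-function \cite{Linf}, and its conclusion is an
analogue, for ideals, of Kashiwara's bound on the norms of weights in a
connected crystal \cite[\S9.3]{K94}. For the Cartan part of ${}_R\UU$ at
complex roots of unity see \cite{L90,Len}. That ${}_R\UU$ fails to embed
at such roots of odd order is classical.

\section{Notation}\noindent
Unexplained terminology is that of \cite{L}.

\subsection{Root datum}
Fix a Cartan datum $(I,(\ ,\ ))$, of any type, and put $d_i=(i,i)/2$. We
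call it \emph{symmetric} if all $d_i=1$. Fix a root datum $(X,Y)$ whose
simple roots $\alpha_i\in X$ and simple coroots $h_i\in Y$ are both
linearly independent. We identify $\Z[I]$ with the root lattice
$Q\subset X$. The Weyl group is $W$ and the set of dominant weights is
$X^+$.

\subsection{Algebras}
Let $\A=\Z[v,v^{-1}]$ and $v_i=v^{d_i}$. The $\Q(v)$-algebra $\UU$ has
generators $E_i,F_i,K_h$ ($i\in I$, $h\in Y$). We write $K_i=K_{d_ih_i}$
and use the coproduct
\[
E_i\mapsto E_i\otimes1+K_i\otimes E_i,\qquad
F_i\mapsto 1\otimes F_i+F_i\otimes K_i^{-1}.
\]
The involution $\omega$ exchanges $E_i$ with $F_i$ and inverts $K_h$.
Lusztig's algebra $\ff=\bigoplus_{\gamma\in\N[I]}\ff_\gamma$ has
generators $\theta_i$, twisted coproduct $r$, and isomorphisms
$x\mapsto x^\pm$ onto $\UU^\pm$. The degree of a homogeneous $x$ is $|x|$,
and $\sigma$ is the antiautomorphism of $\ff$ fixing the $\theta_i$.

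The form ${}_\A\UU$ is generated by the $E_i^{(n)},F_i^{(n)},K_h$, and
${}_\A\Ud$ by the $E_i^{(n)}1_\lambda,F_i^{(n)}1_\lambda$. Throughout, $R$
is a commutative ring, made an $\A$-algebra by sending $v$ to a unit
$\xi$. A left subscript $R$ denotes extension of scalars from $\A$ to $R$.

\subsection{The norm}
Fix a function $G:X\to\Z$ such that
\begin{equation}\label{eq:G}
G(\lambda+\gamma)-G(\lambda)
=\sum_i\gamma_id_i\bil{h_i}{\lambda}+\tfrac12(\gamma,\gamma)
\qquad\Bigl(\gamma=\sum_i\gamma_i\alpha_i\Bigr).
\end{equation}
It exists and is unique up to a constant on each coset of $Q$. One should
think of $G(\lambda)$ as $(\lambda,\lambda)/2$. In particular
\begin{equation}\label{eq:string}
G(\lambda+k\alpha_i)-G(\lambda)=d_ik\,(k+\bil{h_i}{\lambda}).
\end{equation}

\section{The algebra $\Uh$}\noindent
In this section we define the inverse system and the two maps to be
studied.

\subsection{}\label{sat}
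A set $\Pi\subset X$ is \emph{saturated} if with each $\lambda$ it contains
$\lambda-k\alpha_i$ for all $i$ and all integers $k$ between $0$ and
$\bil{h_i}{\lambda}$. It is \emph{bounded} if it meets only finitely many
cosets of $Q$ and $G$ is bounded above on it.

Enumerate the cosets of $Q$, and let $\Pi_n$ be the set of $\lambda$ in
the first $n$ of them with $G(\lambda)\le n$. By \eqref{eq:string} each
$\Pi_n$ is saturated, so the $\Pi_n$ form a cofinal chain among the
bounded saturated sets. In finite type, bounded means finite, and the
nonempty bounded saturated sets are the sets $W\pi$ of \cite[\S2]{Doty}.

\subsection{The algebra $\Sch(\Pi)$}\label{def:S}
For $\Pi$ bounded and saturated put
\[
\dot\Sch(\Pi)=\Ud\Big/\sum_{\nu\notin\Pi}\Ud1_\nu\Ud,
\]
and let ${}_\A\dot\Sch(\Pi)$ be the image of ${}_\A\Ud$. To have a unit
$\sum_\lambda1_\lambda$ when $\Pi$ is infinite, we pass to the algebra
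\[
{}_R\Sch(\Pi)=\bigoplus_{\gamma\in Q}\ \prod_{\lambda\in X}
1_{\lambda+\gamma}\,{}_R\dot\Sch(\Pi)\,1_\lambda
\ \supset\ {}_R\dot\Sch(\Pi).
\]
In finite type, setting $1_\nu=0$ for $\nu\notin W\pi$ in the presentation
of $\Ud$ gives the presentation of the generalized $q$-Schur algebra in
\cite{PGSA,Doty}. So ${}_R\Sch(W\pi)$ is the algebra denoted
${}_R\Sch(\pi)$ in \cite{Doty}.

\subsection{}
The ${}_R\Sch(\Pi)$ form an inverse system, and we set
${}_R\Uh=\varprojlim{}_R\Sch(\Pi)$. The quotient maps, and the maps
$x\mapsto\sum_\lambda x1_\lambda$, give homomorphisms
\[
{}_R\dot\theta:{}_R\Ud\to{}_R\Uh,\qquad {}_R\theta:{}_R\UU\to{}_R\Uh.
\]
In finite type these are the maps of \cite[\S5]{Doty}. We omit $R$ when
it is $\Q(v)$.

\begin{rmk}
In a finite dimensional quotient of $\Ud$, the set of $\lambda$ with
$1_\lambda\ne0$ is finite. It is also $W$-stable, being the set of weights
of an integrable module. Outside finite type some $W$-orbit in $X$ is
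infinite, so finite dimensional quotients do not separate the elements of
$\Ud$.
\end{rmk}

\section{Locally finite quotients}\noindent
Here we work over $\Q(v)$. We construct bounded modules with finite
dimensional weight spaces and show that together they are faithful.

\subsection{}
Define power series $g_{ij}=g_{ji}$ by
\[
g_{ij}(t)=\begin{cases}
(1-v_it^{d_i})(1-v_i^{-1}t^{d_i})&\text{if }i=j,\\
(1+t^{-(i,j)})^{-1}&\text{if }(i,j)<0,\\
1&\text{if }(i,j)=0.
\end{cases}
\]
Write $\log g_{ij}(t)=\sum_{n>0}c_{ij}(n)t^n$. Then $c_{ij}(n)=0$ unless
both $d_i$ and $d_j$ divide $n$. Let $\F$ be the polynomial ring over
$\Q(v)$ in variables $x_{i,n},y_{i,n}$ of degree $n$, where $i\in I$ and
$n$ is a positive multiple of $d_i$. For such $i,n$ put
$\partial_{i,n}=\partial/\partial y_{i,n}
+\sum_jc_{ij}(n)\,\partial/\partial x_{j,n}$, and let
\[
A_i(z)=\exp\sum_nx_{i,n}z^n,\qquad
D_i(z)=\exp\sum_n\partial_{i,n}z^{-n}.
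\]
These are series in $z^{\pm d_i}$, and
\begin{equation}\label{eq:DA}
D_i(z)A_j(w)=g_{ij}(w/z)\,A_j(w)D_i(z).
\end{equation}
Write $\CT$ for the constant term. On
$V=\bigoplus_{\lambda\in X}\F e^\lambda$ let $K_h$ act by
$v^{\bil h\lambda}$ on $\F e^\lambda$, and set
\begin{align*}
E_i(fe^\lambda)&=\CT\bigl[z^{G(\lambda+\alpha_i)-G(\lambda)}
A_i(z)D_i(vz)f\bigr]\,e^{\lambda+\alpha_i},\\
F_i(fe^\lambda)&=\CT\bigl[z^{G(\lambda-\alpha_i)-G(\lambda)}
A_i(vz)^{-1}D_i(z)^{-1}f\bigr]\,e^{\lambda-\alpha_i}.
\end{align*}
Both operators preserve $\deg f+G(\lambda)$. By \eqref{eq:string} they are
therefore locally nilpotent.

\begin{prop}\label{prop:V}
These operators make $V$ an integrable $\UU$-module, on which $\UU^+$ and
$\UU^-$ act faithfully.
\end{prop}

\begin{proof}
The relations involving conjugation by $K_h$ are clear. Fix $\lambda$ and
put $s=d_i(1+\bil{h_i}{\lambda})$, $t=d_j(1-\bil{h_j}{\lambda})$ and
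\[
N(z,w)=A_i(z)A_j(vw)^{-1}D_i(vz)D_j(w)^{-1}.
\]
The matrix coefficients of $N$ are Laurent polynomials. By \eqref{eq:DA},
$E_iF_j-F_jE_i$ acts on $\F e^\lambda$ as the constant term of
\[
z^sw^t\bigl(z^{-(i,j)}g_{ij}(w/z)^{-1}
-w^{-(i,j)}g_{ij}(z/w)^{-1}\bigr)N(z,w).
\]
For $i\ne j$ the bracket is zero. For $i=j$ put $Z=z^{d_i}$, $Z'=w^{d_i}$
and $\delta(x)=\sum_{k\in\Z}x^k$. The factor in front of $N$ is then
\[
(Z/Z')^{\bil{h_i}{\lambda}}\,
\frac{\delta(v_iZ'/Z)-\delta(v_i^{-1}Z'/Z)}{v_i-v_i^{-1}}.
\]
Both $N(vw,w)=D_i(v^2w)D_i(w)^{-1}$ and $N(z,vz)=A_i(z)A_i(v^2z)^{-1}$
have constant term $1$. So the commutator is $[\bil{h_i}{\lambda}]_i$.

The Serre relations now follow from integrability in the usual way. The
Serre element $S$ in $E_i,E_j$ of degree one in $E_j$ commutes with $F_i$,
by the relations already checked, and it raises the $h_i$-weight by
$k=2-\bil{h_i}{\alpha_j}>0$. Let $m$ have $h_i$-weight $n$ and $E_im=0$.
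Then $F_i^{n+1}Sm=0$, whereas $F_i^{n+k}$ is injective in $h_i$-weight
$n+k$. Hence $Sm=0$. Such vectors generate $V$ under $F_i$, so $S=0$. The
relations for the $F_i$ are treated symmetrically.

Finally, for $\lambda\in X^+$ the vector $e^\lambda$ is killed by all
$E_i$, and $e^{-\lambda}$ by all $F_i$. So $V$ contains every simple
integrable highest or lowest weight module, and $\UU^\pm$ act faithfully.
\end{proof}

\subsection{}
For words $\bi=(i_1,\dots,i_k)$ and $\bj=(j_1,\dots,j_l)$ write
$E_\bi=E_{i_1}\cdots E_{i_k}$, and similarly $F_\bj$ and $\theta_\bi$. Put
$|\bi|=|\theta_\bi|$. Take variables $z_a$ of colour $i_a$ and $w_b$ of
colour $j_b$, and put $Z_a=z_a^{d_{i_a}}$, $W_b=w_b^{d_{j_b}}$. A Laurent
polynomial in the $Z_a,W_b$ is \emph{symmetric} if it is invariant under
colour-preserving permutations of the $Z_a$ and of the $W_b$. The ring of
these depends only on $|\bi|$ and $|\bj|$. Define
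\begin{align*}
\Omega^+_{\bi,\lambda}&=\prod_aZ_a^{1+\bil{h_{i_a}}{\lambda}}
\prod_{a<a'}z_a^{(i_a,i_{a'})}g_{i_ai_{a'}}(v^{-1}z_{a'}/z_a),\\
\Omega^-_{\bj,\lambda}&=\prod_bW_b^{1-\bil{h_{j_b}}{\lambda}}
\prod_{b<b'}w_b^{(j_b,j_{b'})}g_{j_bj_{b'}}(vw_{b'}/w_b),
\end{align*}
and $C=\prod_{a,b}g_{i_aj_b}(z_a/w_b)^{-1}$. For $n$ a positive multiple
of $d_i$ put
\[
P_{i,n}=\sum_{i_a=i}z_a^n-\sum_{j_b=i}(vw_b)^n,\qquad
P'_{i,n}=\sum_{i_a=i}(vz_a)^{-n}-\sum_{j_b=i}w_b^{-n}.
\]
By \eqref{eq:DA}, $F_\bj E_\bi$ acts on $\F e^\mu$ as
\begin{equation}\label{eq:word}
\CT\Bigl[\Omega^-_{\bj,\mu+|\bi|}\,\Omega^+_{\bi,\mu}\,C\,
\exp\Bigl(\sum x_{i,n}P_{i,n}\Bigr)
\exp\Bigl(\sum\partial_{i,n}P'_{i,n}\Bigr)\Bigr].
\end{equation}
Changing $\mu$ multiplies $\Omega^+_{\bi,\mu}$ by a symmetric monomial.
Taking $\bj$ empty, we obtain the following.

(a) Fix $\mu$ and $\gamma$. On the words $\bi$ of degree $\gamma$, every
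matrix coefficient of $E_\bi$ on $V$ has the form
$\CT[\Omega^+_{\bi,\mu}f^+]$, with $f^+$ symmetric and independent of
$\bi$. The same holds for $F_\bj$ and $\Omega^-_{\bj,\mu}$.

We shall also use Stembridge's theorem \cite{St}.

(b) In characteristic zero, let a polynomial be symmetric in
$s_1,\dots,s_k$ and in $t_1,\dots,t_l$, and suppose the substitution
$s_1=t_1=t$ makes it independent of $t$. Then it is a polynomial in the
sums $\sum_as_a^n-\sum_bt_b^n$ ($n\ge1$).

\begin{prop}\label{prop:faithful}
The algebra $\Ud$ acts faithfully on $V$.
\end{prop}

\begin{proof}
Suppose $0\ne x\in1_\lambda\Ud1_\mu$ acts as zero. Write
$x=\sum c_{\bj\bi}F_\bj E_\bi1_\mu$, where $\theta_\bi,\theta_\bj$ run
through a monomial basis of $\ff$ and $|\bi|-|\bj|=\lambda-\mu$. Apply
\eqref{eq:word} to a monomial in the $y_{i,n}$ and take the coefficient of
a monomial in the $x_{i,n}$. This gives
\begin{equation}\label{eq:test}
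\sum c_{\bj\bi}\CT\bigl[\Omega^-_\bj\,\Omega^+_\bi\,C\,\Phi(P,P')\bigr]=0
\end{equation}
for every polynomial $\Phi$, where we have dropped the weight subscripts.

Among the pairs $(|\bi|,|\bj|)$ with $c_{\bj\bi}\ne0$ choose one,
$(\gamma,\gamma')$, with $\gamma$ maximal. Any other such pair has, in some
colour, both fewer $z$-variables and fewer $w$-variables. In the variables
belonging to $(\gamma,\gamma')$ put
\[
\Delta=\prod_{i_a=j_b}(Z_a-v_{i_a}W_b),\qquad
\Delta'=\prod_{i_a=j_b}(v_{i_a}^{-1}Z_a^{-1}-W_b^{-1}).
\]
Let $f_1$ be a symmetric polynomial and $f_2$ a symmetric polynomial in
the inverse variables. By (b), applied colour by colour,
$\Delta f_1=\Phi_1(P)$ and $\Delta'f_2=\Phi_2(P')$. We may take $\Phi_1$ to
be a sum of products of one-colour polynomials, each of which evaluates to
a multiple of the corresponding factor of $\Delta$. Such a one-colour
polynomial vanishes when evaluated on fewer $z$'s and fewer $w$'s, since
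this amounts to setting the surplus variables equal to zero. So for
$\Phi=\Phi_1\Phi_2$ only the terms of degree $(\gamma,\gamma')$ remain in
\eqref{eq:test}.

Up to sign and a symmetric monomial, $\Delta\Delta'C$ equals
\[
C_0=\prod_{(i_a,j_b)<0}\bigl(1+(z_a/w_b)^{-(i_a,j_b)}\bigr).
\]
Every symmetric Laurent polynomial has the form $f_1f_2$. Hence, summing
over degree $(\gamma,\gamma')$ only,
\[
\sum c_{\bj\bi}\CT\bigl[\Omega^-_\bj f^-\cdot\Omega^+_\bi f^+\cdot C_0\bigr]=0
\]
for all symmetric $f^+(Z)$ and $f^-(W)$. The $\Omega^+_\bi$ are homogeneous
of a common total degree. If $f^+$ is homogeneous of the opposite degree,
only the term $1$ of $C_0$ contributes, and so
\[
\sum c_{\bj\bi}\CT[\Omega^-_\bj f^-]\,\CT[\Omega^+_\bi f^+]=0.
\]
For $f^+$ homogeneous of any other degree this identity is trivial, so it
holds for all $f^\pm$. By (a) and Proposition~\ref{prop:V}, the element
$\sum c_{\bj\bi}\theta_\bj\otimes\theta_\bi$ of
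$\ff_{\gamma'}\otimes\ff_\gamma$ is zero. This is a contradiction.
\end{proof}

\subsection{}
Let $V_n\subset V$ be spanned by the $fe^\lambda$ with $\lambda\in\Pi_n$
and $\deg f+G(\lambda)\le n$. It is a submodule with finite dimensional
weight spaces. The image $\dot\T_n$ of $\Ud$ in $\operatorname{End}V_n$ is
a quotient of $\dot\Sch(\Pi_n)$. Form the unital algebra $\T_n$ from it as
in \ref{def:S}.

\begin{thm}\label{thm:locfin}
All the spaces $1_\lambda\T_n1_\mu$ are finite dimensional, and both $\UU$
and $\Ud$ embed in $\varprojlim\T_n$. In particular $\theta$ and
$\dot\theta$ are injective.
\end{thm}

\begin{proof}
The first claim is clear. Since $V=\bigcup V_n$, the claim for $\Ud$ is
Proposition~\ref{prop:faithful}. If $x\in\UU$ maps to zero, then
$x1_\lambda=0$ in $\Ud$ for all $\lambda$. The triangular decomposition
gives $x=0$, because the characters $\lambda\mapsto v^{\bil h\lambda}$ of
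$X$ are linearly independent. Both embeddings factor through $\Uh$.
\end{proof}

\section{The canonical basis}\noindent
Injectivity over $\Q(v)$ does not imply injectivity after specialization.
For that we show that each coordinate function of the canonical basis
$\dot\B$ of $\Ud$ factors through some $\dot\Sch(\Pi)$.

\subsection{}\label{f-facts}
A basis element \emph{occurs} in a vector if its coefficient there is
nonzero. A family is \emph{almost orthonormal} if its Gram matrix is
congruent to the identity modulo $v^{-1}\Z[[v^{-1}]]$. The canonical basis
$\B$ of $\ff$ is almost orthonormal and $\sigma$-stable. For $b\in\B$ let
$\varepsilon_i(b)$ be the largest $n$ with $b\in\ff\theta_i^n$. We recall
from \cite[14.3.2, 14.4.13]{L}:

(a) $\ff\theta_i^n$ is spanned by the $b$ with $\varepsilon_i(b)\ge n$. If
$\varepsilon_i(b)=0$, then $b\theta_i^{(n)}$ is congruent modulo
$\ff\theta_i^{n+1}$ to some $b'\in\B$ with $\varepsilon_i(b')=n$.

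(b) In symmetric type, the structure constants of the product and of $r$
lie in $\N[v,v^{-1}]$.

\subsection{}\label{M-facts}
Fix $a,c\in X^+$. Let $\Lambda_c$ be the simple module with highest weight
vector $\eta$ of weight $c$, and ${}^\omega\Lambda_a$ the simple module
with lowest weight vector $\zeta_0$ of weight $-a$. The module
$M={}^\omega\Lambda_a\otimes\Lambda_c$ is generated by
$u=\zeta_0\otimes\eta$, of weight $\mu=c-a$. It has an involution $\Psi$
given by $\Psi(xu)=\bar xu$. In particular
$\Psi(m\otimes\eta)=\bar m\otimes\eta$.

Let $\LL$ be the $\Z[v^{-1}]$-span of the tensors $m_1\otimes m_2$ of
canonical basis elements. Each such tensor is congruent modulo $v^{-1}\LL$
to a unique $\Psi$-fixed element $m_1\diamond m_2$, and these elements form
the canonical basis $\B(M)$ \cite[24.3.3]{L}. The map $x\mapsto xu$ sends
$\dot\B$ to $\B(M)\cup\{0\}$, with distinct nonzero images
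\cite[25.2.1]{L}.

Each tensor factor has a symmetric bilinear form for which $E_i$ and $F_i$
have adjoints $v_iK_iF_i$ and $v_iK_i^{-1}E_i$, the generator has norm $1$,
and the canonical basis is almost orthonormal \cite[19.1.2, 19.3.3]{L}.
The product form on $M$ is nondegenerate, has the same adjoints, and takes
values in $\Z[v^{-1}]$ on $\LL$. By \eqref{eq:string},
\begin{equation}\label{eq:adj}
(x^-m,u)=v^{G(\mu)-G(\mu+|x|)}\,(m,\sigma(x)^+u)
\end{equation}
for $m\in M$ and homogeneous $x\in\ff$.

The \emph{extremal vectors} of ${}^\omega\Lambda_a$ are those obtained from
$\zeta_0$ by steps $\zeta\mapsto\zeta'=E_i^{(n)}\zeta$ with
$n=-\bil{h_i}{\wt\zeta}\ge0$. In such a step $F_i\zeta=0$ and
$F_i^{(n)}\zeta'=\zeta$. We need a theorem of Kashiwara
(\cite[\S8.2]{K94}, \cite[\S3.2]{K93}):

(a) For $\zeta$ extremal, the nonzero vectors $b^-\zeta$ ($b\in\B$) are
distinct canonical basis elements of ${}^\omega\Lambda_a$. Every canonical
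basis element arises in this way for some $\zeta$.

\begin{lem}\label{lem:minus}
For every $\nu\in X$ we have
$\UU M_\nu\subset\sum_{G(\nu')\ge G(\nu)}\UU^-M_{\nu'}$.
\end{lem}

\begin{proof}
Let $P$ be the sum of these $M_{\nu'}$. To see that $\UU^-P$ is a
submodule, it suffices to show that $E_iP\subset\UU^-P$. A vector
$m\in M_{\nu'}\subset P$ can be written $\sum_kF_i^{(k)}m_k$, with
$E_im_k=0$, $\wt m_k=\nu'+k\alpha_i$ and $k\ge\max(0,-\bil{h_i}{\nu'})$. By
\eqref{eq:string} each $m_k$ lies in $P$, and $E_im$ is a combination of
the $F_i^{(k-1)}m_k$.
\end{proof}

\subsection{Thickening}\label{thick}
Adjoin a vertex $o$ to $I$, with $(o,o)=2$ and $(i,o)=-d_i\bil{h_i}{c}$.
This is again a Cartan datum. Let $\ff^\sharp\supset\ff$ be its algebra and
$\fg=\ff\theta_o\ff$ the part of degree one in $\theta_o$. Let $\B_\fg$ be
the part of the canonical basis lying in $\fg$.

Take the simple module for the larger datum whose highest weight vector
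$\eta^\sharp$ has weight $1$ at $o$ and $0$ on $I$. Under the $E_i,F_i$
with $i\in I$, the vector $F_o\eta^\sharp$ generates a copy of $\Lambda_c$.
So $z\mapsto z^-\eta^\sharp$ defines a map $\pr:\fg\to\Lambda_c$ with
$\pr(x\theta_o)=x^-\eta$. The identification respects $\A$-forms, bar
involutions and bilinear forms, since $F_o\eta^\sharp$ has norm $1$. Hence
\cite[14.4.11, 19.3.5]{L} give:

(a) For $g\in\B_\fg$, $\pr(g)\ne0$ if and only if $\varepsilon_i(g)=0$ for
all $i\in I$. Up to signs, $\pr$ maps the set of such $g$ bijectively onto
the canonical basis of $\Lambda_c$.

In symmetric type the signs are $+$, by \ref{f-facts}(b) and
$\pr(b\theta_o)=b^-\eta$.

For $z\in\fg$ let $\sum z_1\otimes z_2$ be the component of $r(z)$ in
$\fg\otimes\ff$. For an extremal vector $\zeta$ define
\[
\varphi(z)=\sum z_2\otimes\pr(z_1)\in\ff\otimes\Lambda_c,\qquad
p_\zeta(z)=\sum z_2^-\zeta\otimes\pr(z_1)\in M.
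\]
Let $F_i$ act on $\ff\otimes\Lambda_c$ as
$1\otimes F_i+\theta_i\otimes K_i^{-1}$. The multiplicativity of $r$ gives
$\varphi(\theta_oy)=y\otimes\eta$ and $\varphi(\theta_iz)=F_i\varphi(z)$.
So $\varphi$ is surjective, and
\begin{equation}\label{eq:p}
p_\zeta(x\theta_oy)=x^-(y^-\zeta\otimes\eta)\qquad(x,y\in\ff).
\end{equation}
In symmetric type the next lemma is due to Fang and He \cite{FH1,FH2}, who
use a slightly different enlargement of $I$.

\begin{lem}\label{lem:thick}
\textup{(a)} There is a bijection $g\mapsto(b,m)$ from $\B_\fg$ to
$\B\times\B(\Lambda_c)$ such that $\varphi(g)$ equals $\pm b\otimes m$ plus
a $v^{-1}\Z[v^{-1}]$-combination of such tensors. We call $(b,m)$ the
leading pair of $g$.

\textup{(b)} We have $p_\zeta(g)=\pm(b^-\zeta)\diamond m$ if
$b^-\zeta\ne0$, and $p_\zeta(g)=0$ otherwise.

\textup{(c)} In symmetric type, the $E_i$ and the $b^-$ $(b\in\B)$ act on
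$\B(M)$ with coefficients in $\N[v,v^{-1}]$, and
$(\beta,u)\in\N[v^{-1}]$ for all $\beta\in\B(M)$.
\end{lem}

\begin{proof}
Put $\kappa_i=(1-v_i^{-2})^{-1}$. On $\fg$, the adjoint of left
multiplication by $\theta_i$ is $e_i'=\kappa_i\,{}_ir$, where ${}_ir$ is
the twisted derivation of \cite[1.2.13]{L}. For the product form on
$\ff\otimes\Lambda_c$, the adjoint of $F_i$ is
\[
e_i=1\otimes v_iK_i^{-1}E_i+\kappa_i\,{}_ir\otimes K_i^{-1}.
\]
In $e_iF_j-v^{(i,j)}F_je_i$ the cross terms cancel, leaving
\[
\delta_{ij}\kappa_i\otimes(1-K_i^{-2})+\delta_{ij}\kappa_i\otimes K_i^{-2}
=\delta_{ij}\kappa_i.
\]
The same relation holds between $e_i'$ and $\theta_j$. We have
$\varphi e_i'=e_i\varphi$ on $\theta_o\ff$, hence on all of $\fg$. Now
\[
(\varphi z,\varphi z')=(1-v^{-2})(z,z')
\]
holds for $z,z'\in\theta_o\ff$, a subspace stable under the $e_i'$. By
adjunction it extends first to all $z'\in\fg$ and then to all $z\in\fg$.

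Thus $\varphi$ is bijective and $\varphi(\B_\fg)$ is almost orthonormal.
Its elements are $\A$-combinations of the almost orthonormal basis
$\{b\otimes m\}$. Comparing highest powers of $v$ in their inner products
shows that each has a leading pair and that these pairs are distinct. All
pairs arise, by a dimension count in each degree. This proves (a).

By \eqref{eq:p}, $p_\zeta(g)$ is fixed by $\Psi$. By (a) and
\ref{M-facts}(a), it is congruent to $\pm b^-\zeta\otimes m$ modulo
$v^{-1}\LL$. This proves (b).

In symmetric type $\varphi(g)$ has coefficients in $\N[v,v^{-1}]$, so the
signs are $+$. Every $\beta\in\B(M)$ is then some $p_\zeta(g)$, and
$(\beta,u)$ is its coefficient of $\zeta_0\otimes\eta$. Also
$b^-p_\zeta(g)=p_\zeta(bg)$, and \ref{f-facts}(b) applies. Finally, the
flip ${}^\omega\Lambda_a\otimes\Lambda_c\to
{}^\omega\Lambda_c\otimes\Lambda_a$ intertwines $x$ with $\omega(x)$ and
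matches the generators $u$ and the lattices $\LL$. So it matches the
canonical bases, and the claim for $E_i$ follows from that for $F_i$.
\end{proof}

Call $\beta\in\B(M)$ \emph{bounded} if $G$ is bounded above on the set of
$\nu$ such that $\beta$ occurs in some element of $\UU M_\nu$.

\begin{prop}\label{prop:sym}
In symmetric type every $\beta\in\B(M)$ is bounded.
\end{prop}

\begin{proof}
The form is nondegenerate and $M=\UU u$. So $(x\beta,u)\ne0$ for some
monomial $x$ in the $E_i,F_i$. Fix $\beta_0\in\B(M)$ occurring in $x\beta$
with $(\beta_0,u)\ne0$.

Suppose $\beta$ occurs in an element of $\UU M_\nu$. Then it occurs in
$y\beta_1$ for some monomial $y$ and some $\beta_1\in\B(M)$ of weight
$\nu$. By Lemma~\ref{lem:thick}(c) there is no cancellation, so $\beta_0$
occurs in $xy\beta_1$. By Lemma~\ref{lem:minus}, $\beta_0$ then occurs in
$b^-\beta'$ for some $b\in\B$ and some $\beta'\in\B(M)$ of weight $\nu'$
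with $G(\nu')\ge G(\nu)$.

Write $\deg$ for the highest exponent of $v$. The coefficient of $\beta_0$
in $b^-\beta'$ is nonzero and bar-invariant, so it has degree at least $0$.
Using Lemma~\ref{lem:thick}(c) again, and then \eqref{eq:adj}, we get
\[
\deg(\beta_0,u)\le\deg(b^-\beta',u)
=G(\mu)-G(\nu')+\deg(\beta',\sigma(b)^+u).
\]
The last term is at most $0$, because $\beta'$ and
$\sigma(b)^+u=\sigma(b)^+\zeta_0\otimes\eta$ lie in $\LL$. Hence
$G(\nu)\le G(\mu)-\deg(\beta_0,u)$.
\end{proof}

\subsection{Folding}\label{fold}
Positivity fails in general, so we compare with a symmetric datum. By
\cite[14.1.2]{L} there is a graph $\tilde I$ with an automorphism whose
orbits are the elements $i\in I$, such that the orbit $i$ consists of $d_i$
pairwise nonadjacent vertices and $-(i,i')$ edges join distinct orbits
$i,i'$. A tilde denotes objects attached to $\tilde I$.

Put $\tilde\gamma=\sum_i\gamma_i\sum_{j\in i}\alpha_j$ for $\gamma\in Q$.
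Then $(\tilde\gamma,\tilde\gamma)=(\gamma,\gamma)$, and
$\bil{h_j}{\tilde\gamma}=\bil{h_i}{\gamma}$ for $j\in i$. Choose a root
datum for $\tilde I$ containing weights $\tilde a,\tilde c$ whose values on
$h_j$ ($j\in i$) are those of $a,c$ on $h_i$. The thickening of $\tilde I$
by $\tilde c$, with $o$ fixed by the automorphism, covers the thickening of
$I$ in the same sense.

Lusztig's construction \cite[Chapters 12--13, 14.4.9]{L} gives a bijection
$g\mapsto\tilde g$ from the canonical basis of $\ff^\sharp$ onto the fixed
points in that of $\tilde\ff^\sharp$. It takes degree $\gamma$ to degree
$\tilde\gamma$ and has the following properties.

(a) If $g$ occurs in $g'g''$, then $\tilde g$ occurs in
$\tilde g'\tilde g''$.

(b) If the coefficient of $g'\otimes g''$ in $r(g)$ has nonzero constant
term, so does that of $\tilde g'\otimes\tilde g''$ in $r(\tilde g)$.

(c) $\varepsilon_j(\tilde g)=\varepsilon_i(g)$ for $j\in i$.

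Indeed, $\tilde g$ is the class of a simple perverse sheaf, and $g$ is the
class of the same sheaf with a lift of the automorphism. The product and
(up to bar) $r$ come from the same functors in both algebras. The
coefficient of $v^n$ in a structure constant of $\ff^\sharp$ is a trace on
a multiplicity space, whose dimension is the corresponding coefficient for
$\tilde\ff^\sharp$. This gives (a) and (b).

By (a) and \ref{f-facts}(a), the $g$ of degree $\gamma$ with
$\varepsilon_i(g)\ge n$ map into the set of fixed elements of degree
$\tilde\gamma$ with $\varepsilon_j\ge n$ for $j\in i$. Both sets have
$\dim\ff^\sharp_{\gamma-n\alpha_i}$ elements; for the second, apply the
$n$th powers of the commuting Kashiwara operators attached to the $j\in i$.
This gives (c).

Given an extremal vector $\zeta$, choose steps leading to it and replace
each $E_i^{(n)}$ by $\prod_{j\in i}E_j^{(n)}$. This produces an extremal
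vector $\tilde\zeta$ of ${}^\omega\Lambda_{\tilde a}$.

\begin{lem}\label{lem:nonzero}
If $b\in\B$ and $b^-\zeta\ne0$, then $\tilde b^-\tilde\zeta\ne0$.
\end{lem}

\begin{proof}
By \ref{M-facts}(a) there is a unique $b_\zeta\in\B$ with
$b_\zeta^-\zeta=\zeta_0$. We first show, by induction on the number of
steps, that $\widetilde{b_\zeta}=b_{\tilde\zeta}$.

Consider a step $\zeta'=E_i^{(n)}\zeta$. We have
$\varepsilon_i(b_\zeta)=0$, since $F_i\zeta=0$. Applying the congruence in
\ref{f-facts}(a) to $\zeta'$ shows that
\[
b_\zeta\theta_i^{(n)}\equiv b_{\zeta'}\pmod{\ff\theta_i^{n+1}},\qquad
\varepsilon_i(b_{\zeta'})=n.
\]
The same statement for $\tilde I$, used once for each $j\in i$, gives
\[
b_{\tilde\zeta}\prod_{j\in i}\theta_j^{(n)}\equiv b_{\tilde\zeta'}
\quad\text{modulo }\sum_{j\in i}\tilde\ff\theta_j^{n+1}.
\]
By induction and \ref{fold}(a), $\widetilde{b_{\zeta'}}$ occurs on the
left. By \ref{fold}(c) it has $\varepsilon_j=n$ for all $j\in i$. So it
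equals $b_{\tilde\zeta'}$.

Now let $b^-\zeta\ne0$. Since ${}^\omega\Lambda_a$ is simple,
$(b'b)^-\zeta$ is a nonzero multiple of $\zeta_0$ for some $b'\in\B$. Thus
$b_\zeta$ occurs in $b'b$. Then $b_{\tilde\zeta}$ occurs in
$\tilde b'\tilde b$, and $(\tilde b'\tilde b)^-\tilde\zeta\ne0$.
\end{proof}

\begin{thm}\label{thm:bounded}
In any type, for each $\dot b\in\dot\B$ there is an integer $N$ such that
$\dot b$ occurs in no element of $\sum_{G(\nu)>N}\Ud1_\nu\Ud$.
\end{thm}

\begin{proof}
Choose $a,c$ so that $\beta=\dot bu$ is nonzero, say
$\beta=m_1\diamond m_2$. If $\dot b$ occurs in $x\in\Ud1_\nu\Ud$, then
$\beta$ occurs in $xu\in\UU M_\nu$. So it suffices to show that $\beta$ is
bounded. By Lemma~\ref{lem:minus}, it suffices to bound
$G(\wt\beta+|b|)$ over all $b\in\B$ such that $\beta$ occurs in $b^-\beta'$
for some $\beta'\in\B(M)$.

Given such $b,\beta'$, write $\beta'=\pm p_\zeta(g')$ with $g'\in\B_\fg$.
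Some $g$ occurring in $bg'$ has $p_\zeta(g)=\pm\beta$. Its leading pair is
$(b_1,m_2)$, where $b_1^-\zeta=m_1$. Let $g_2\in\B_\fg$ be the element with
$\pr(g_2)=\pm m_2$. The coefficient of $g_2\otimes b_1$ in $r(g)$ has
constant term $\pm1$.

By \ref{thick}(a) and \ref{fold}(c) we have $\pr(\tilde g_2)\ne0$. By
\ref{fold}(b), the leading pair of $\tilde g$ is therefore
$(\tilde b_1,\pr(\tilde g_2))$. Lemmas \ref{lem:thick} and
\ref{lem:nonzero} now show that
\[
\tilde\beta:=p_{\tilde\zeta}(\tilde g)
=(\tilde b_1^-\tilde\zeta)\diamond\pr(\tilde g_2)\in\B(\tilde M).
\]
If $m_1,m_2$ have weights $-a+\gamma$, $c-\gamma'$, then the two factors
here have weights $-\tilde a+\tilde\gamma$, $\tilde c-\tilde\gamma'$. So
$\tilde\beta$ lies in a finite set which depends only on $\beta$.

By \ref{fold}(a), $\tilde g$ occurs in $\tilde b\tilde g'$, so
$\tilde\beta$ occurs in $\tilde b^-p_{\tilde\zeta}(\tilde g')$. By
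\eqref{eq:G},
\[
G(\wt\beta+|b|)-G(\wt\beta)
=\tilde G(\wt\tilde\beta+|\tilde b|)-\tilde G(\wt\tilde\beta).
\]
Proposition~\ref{prop:sym}, applied to the finitely many possible
$\tilde\beta$, bounds the right side.
\end{proof}

\section{Specialization}\noindent
We return to an arbitrary pair $(R,\xi)$, and decide when the maps
${}_R\dot\theta$ and ${}_R\theta$ are injective.

\begin{thm}\label{thm:main}
For every type and every $(R,\xi)$, the map
${}_R\dot\theta:{}_R\Ud\to{}_R\Uh$ is injective.
\end{thm}

\begin{proof}
Let $\dot b\in\dot\B\cap\Ud1_\mu$, and take $N$ as in
Theorem~\ref{thm:bounded}. The set $\Pi=\{\nu\in\mu+Q: G(\nu)\le N\}$ is
bounded and saturated. The coefficient of $\dot b$ vanishes on
$\Ud1_\nu\Ud$ for every $\nu\notin\Pi$. So it defines an $\A$-linear map
${}_\A\dot\Sch(\Pi)\to\A$, and hence an $R$-linear map
${}_R\dot\Sch(\Pi)\to R$. Thus $\dot b$ occurs in no element of
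$\ker{}_R\dot\theta$. Since $\dot\B$ is an $R$-basis of ${}_R\Ud$, the
kernel is zero.
\end{proof}

\subsection{The Cartan part}\label{cartan}
The commutation formulas \cite[3.1.9]{L} give the triangular decomposition
${}_\A\UU={}_\A\UU^-\otimes\HH\otimes{}_\A\UU^+$ (cf.\ \cite{L90}). Here
$\HH$ is the $\A$-algebra generated by the $K_h$ and the elements
\[
\sqbinom{K_i;k}{t}=\prod_{s=1}^t
\frac{v_i^{k-s+1}K_i-v_i^{-k+s-1}K_i^{-1}}{v_i^s-v_i^{-s}}
\qquad(k\in\Z,\ t\in\N).
\]
Each element of $\HH$ defines an $\A$-valued function on $X$, by
$K_h(\lambda)=v^{\bil h\lambda}$. Let $J\subset{}_R\HH$ be the ideal of
elements whose $R$-valued function is zero.

Let $\HH^+$ be the ring of polynomials over $\Q(v)$ in the $K_i^2$ which
take values in $\A$ at all points $K_i^2=v_i^{2n_i}$, $n\in\Z^I$. It
contains every $K_i^t\sqbinom{K_i;k}{t}$. For $t\in\N^I$ put
$B_t=\prod_iK_i^{t_i}\sqbinom{K_i;0}{t_i}$. The value of $B_t$ at
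$n\in\N^I$ is zero unless all $n_i\ge t_i$, and is a unit for $n=t$. So the
$B_t$ form an $\A$-basis of $\HH^+$, and $\HH=\sum_hK_h\HH^+$.

Put $Y_0=\sum_i2d_i\Z h_i$ and $\Gamma=Y/Y_0$. Then
$\HH=\bigoplus_{\chi\in\Gamma}\HH_\chi$, where $\HH_\chi$ is the directed
union of the free modules $K_h\HH^+$, $h\in\chi$. We record three
consequences.

(a) $\HH$ is flat over $\A$.

(b) For each $n\in\Z^I$ there is a homomorphism $\HH_0\to\A$ with
$K_i^2\mapsto v_i^{2n_i}$.

(c) If the map $X\to\Z^I$ given by the $h_i$ is onto, then
$J\cap{}_R\HH_\chi=0$ for each $\chi$.

For (c), write an element of ${}_R\HH_\chi$ as $K_h\sum_t\rho_tB_t$ with
$\rho_t\in R$, and evaluate at a weight lying over a minimal $t$ with
$\rho_t\ne0$.

\begin{lem}\label{lem:kernel}
The kernel of ${}_R\theta$ is ${}_R\UU^-\otimes J\otimes{}_R\UU^+$.
\end{lem}

\begin{proof}
Write $x=\sum b^-x_{b,b'}b'^+$ with $b,b'\in\B$ and $x_{b,b'}\in{}_R\HH$.
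By Theorem~\ref{thm:main}, $x$ is in the kernel if and only if
\[
x1_\lambda=\sum x_{b,b'}(\lambda+|b'|)\,b^-b'^+1_\lambda
\]
vanishes for all $\lambda$. The $b^-b'^+1_\lambda$ form a basis of
${}_R\Ud$ \cite[23.2.2]{L}.
\end{proof}

Call an integer $\ell\ge1$ \emph{exceptional} if $Y=\sum_i\Z h_i$ and
$2d_i$ divides $\ell$ for all $i$. Thus no integer is exceptional unless
the simple coroots span $Y$.

\begin{thm}\label{thm:criterion}
The map ${}_R\theta:{}_R\UU\to{}_R\Uh$ is injective if and only if
$\xi^\ell-1$ is a non-zero-divisor in $R$ for every non-exceptional
$\ell\ge1$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:kernel}, injectivity means $J=0$.

Suppose $J=0$, and let $\rho\xi^\ell=\rho$ with $0\ne\rho\in R$. We must
show that $\ell$ is exceptional. The least positive integer with this
property for $\rho$ divides $\ell$, so we may assume that it equals $\ell$.
For any $h\in Y$ the element $\rho\otimes(K_{\ell h}-1)$ lies in $J$, so it
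is zero. Since $\rho\otimes1\ne0$, the $\Gamma$-grading forces
$\ell h\in Y_0$, say $\ell h=\sum_i2d_im_ih_i$. Applying \ref{cartan}(b) at
the unit vectors gives $\rho\xi^{2d_im_i}=\rho$. So $\ell$ divides each
$2d_im_i$, and $h\in\sum_i\Z h_i$. Thus the $h_i$ span $Y$. Also
$\ell h_i\in Y_0$ says that $2d_i$ divides $\ell$. So $\ell$ is
exceptional.

Conversely, assume the condition. By \ref{cartan}(a) we may localize $R$
and suppose that $\xi^\ell-1$ is a unit for every non-exceptional $\ell$.

If the $h_i$ do not span $Y$, then all $\xi^\ell-1$ are units, so the $K_h$
span ${}_R\HH$. Given $\sum_h\rho_hK_h\in J$, choose $\lambda$ taking
distinct values on the $h$ involved, and evaluate at
$0,\lambda,2\lambda,\dots$. The resulting Vandermonde determinant is a
unit, so all $\rho_h=0$.

If the $h_i$ span $Y$, then $X=\Z^I$ and $\Gamma=\prod_i\Z/2d_i$. Let $T_i$
be the shift of functions on $X$ by the $i$th unit vector. Take
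$x=\sum_\chi x_\chi\in J$, and let $f_\chi$ be the function of $x_\chi$.
An element of $\HH_\chi$ is a $\Q(v)$-combination of the $K_h$ with
$h\in\chi$. So its function is killed by a product of operators $T_i-v^k$
with $k\equiv\chi_i\pmod{2d_i}$. Hence $f_\chi$ is killed by a product
$q_{\chi,i}(T_i)$ of the corresponding operators $T_i-\xi^k$.

Fix $\chi$. For $\chi'\ne\chi$ choose $i$ with $\chi_i\ne\chi_i'$. If
$k\not\equiv k'\pmod{2d_i}$, then $\xi^k-\xi^{k'}$ is a unit. So
$q_{\chi,i}$ and $q_{\chi',i}$ generate the unit ideal of $R[T_i]$, and
some polynomial in $T_i$ fixes $f_\chi$ and kills $f_{\chi'}$. Applying the
product of these polynomials to $\sum_{\chi'}f_{\chi'}=0$ gives $f_\chi=0$.
By \ref{cartan}(c), $x_\chi=0$.
\end{proof}

\begin{example*}
Over a field, ${}_R\theta$ is injective exactly when $\xi$ has infinite or
exceptional order. For $SL_2$ it fails exactly at the roots of unity of odd
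order. For $PGL_2$ and $GL_n$ it fails at every root of unity.
\end{example*}

When the root datum has fundamental weights, the kernel can be removed for
all $(R,\xi)$ at once. The relations of $\UU$ are homogeneous for the
$\Gamma$-grading in which $K_h,E_i,F_i$ have degrees $h,d_ih_i,0$, and this
grading passes to ${}_R\UU$.

\begin{prop}
If $X\to\Z^I$ is onto, then for every $(R,\xi)$ the map
$x\mapsto\sum_\chi{}_R\theta(x_\chi)\otimes\chi$ embeds the algebra
${}_R\UU$ in ${}_R\Uh\otimes_RR[\Gamma]$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:kernel} and \ref{cartan}(c), the kernel of ${}_R\theta$
contains no nonzero homogeneous element.
\end{proof}

\begin{rmk}
Two questions are not settled here. Theorem~\ref{thm:locfin} is proved over
$\Q(v)$, and we do not know whether quotients with finitely generated
pieces $1_\lambda\T1_\mu$ separate the elements of ${}_R\Ud$ for every $R$.
Nor do we know whether, in indefinite type, the ideals defining the
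$\dot\Sch(\Pi)$ are spanned by subsets of $\dot\B$. So we do not claim the
description of $\Uh$ by formal sums of canonical basis elements which
\cite{Doty} obtains in finite type.
\end{rmk}

\end{document}
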